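\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{construction}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{The classification of finite simple semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We complete the classification of finite (congruence-)simple
  semirings.  The case left open by Kendziorra and Zumbr\"agel
  concerns additively idempotent semirings with absorbing greatest
  element.  We characterize these as the dense semirings of
  equivariant endomorphisms of a semilattice with a group action, and
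  we solve their isomorphism problem.  The characterization also holds
  for infinite semirings with a minimal left ideal.  It shows that the
  description conjectured by Kendziorra and Zumbr\"agel is false: the
  smallest counterexample has exactly $41$ elements and is unique.  We
  further prove their conjecture on irreducible semimodules, and a
  conjecture of Kepka, Korbel\'a\v{r} and Landsmann on semirings
  without nilpotent elements.
\end{abstract}


\section{Introduction}

The finite simple semirings have been determined in several steps.
The commutative ones were found in \cite{bashir}.  Monico
\cite{monico} reduced the general problem to additively idempotent
semirings, and Zumbr\"agel \cite{zum} described those with a zero.
Kendziorra and Zumbr\"agel \cite{kz} then settled all cases but one,
for which they proposed a conjecture.  The purpose of this paper is to
settle that last case.  We begin with the terminology and with the
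known part of the classification.

\begin{defn}
  A \emph{semiring} $(R,+,\cdot)$ consists of a commutative semigroup
  $(R,+)$ and a semigroup $(R,\cdot)$ linked by both distributive
  laws.  It is \emph{simple} if it has no congruences other than
  $\id_R$ and $R\times R$.  An element $w$ is \emph{absorbing} if
  $rw=wr=w$ for all $r\in R$, and \emph{bi-absorbing} if moreover
  $r+w=w$ for all $r\in R$.
\end{defn}

A \emph{semilattice} is an idempotent commutative semigroup $(L,+)$,
ordered by $x\le y:\Leftrightarrow x+y=y$.  We write $\infty$ for its
greatest and $0$ for its least element, when these exist, and
$a_\downarrow:=\{x\in L\mid x\le a\}$.  In an additively idempotent
semiring, a bi-absorbing element is thus the same as an absorbing
greatest element.  For a set $X$ containing $\infty$ we put
$X^\circ:=X\setminus\{\infty\}$.

Monico's reduction reads as follows (see \cite{monico} and
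\cite[Theorem~1.5]{kz}).

\begin{theorem}\label{thm_monico}
  A finite simple semiring $R$ is additively idempotent or belongs to
  the following list, all of whose members are simple:
  \begin{enumerate}
  \item semirings with at most two elements,
  \item full matrix rings over finite fields,
  \item zero multiplication rings of prime order,
  \item semirings $(I\times J)\cup\{\infty\}$ in which
    $(i,j)(k,l)=(i,l)$ if $p_{jk}=1$, while all other products and all
    sums are $\infty$.  Here $(p_{jk})$ is a finite $J\times I$ matrix
    over $\{0,1\}$ with no zero or repeated rows and no zero or
    repeated columns.
  \end{enumerate}
\end{theorem}

For a finite semilattice $L$ and $a,b\in L$, let $k_b$ be the constant
map with value $b$, and let
\[
  f_{a,b}(x):=\begin{cases} b&\text{if }x\le a,\\
    \infty&\text{otherwise},\end{cases}
  \qquad
  z_{a,b}(x):=\begin{cases} 0&\text{if }x\le a,\\
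    b&\text{otherwise},\end{cases}
\]
the latter when $L$ is a lattice.  The next theorem collects the main
result of \cite{zum} and \cite[Theorems~5.1--5.3]{kz}.

\begin{theorem}\label{thm_known}
  Let $L$ be a finite semilattice.  A subsemiring $S$ of $\End(L,+)$
  is simple in each of the following cases.
  \begin{enumerate}
  \item[(A)] $L$ is a lattice, every $f\in S$ fixes $0$, and
    $z_{a,b}\in S$ for all $a,b\in L$.
  \item[(B)] $L$ is a lattice with $|L|>2$, every $f\in S$ fixes $0$
    and $\infty$, $S$ contains all $f_{a,0}$ with $a\in L^\circ$, every
    $f\in S$ lies above one of them, and $\{f(a)\mid f\in S\}=L$ for
    all $a\notin\{0,\infty\}$.
  \item[(C)] $|L|>1$, $S$ contains all $k_b$, every $f\in S$ lies
    above one of them, and for all $a\in L$, $b\in L^\circ$ some
    $f\in S$ satisfies $f(x)=b$ for $x\le a$ and $f(x)>b$ for
    $x\not\le a$.
  \end{enumerate}
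  Every finite simple additively idempotent semiring with more than
  two elements whose greatest element is not absorbing is isomorphic
  to such an $S$.
\end{theorem}

There remain the semirings with absorbing greatest element.  Two
families of them have long been known.  The first is due to Je\v{z}ek
and Kepka \cite{jezek}.  It consists of the semirings of
$\infty$-preserving endomorphisms of a semilattice $L$ that contain all
$f_{a,b}$ with $a\in L^\circ$, and in which every element lies above
such a map.  The second \cite{bashir,monico} consists of the semirings
\[
  V(G):=G\cup\{\infty\},
\]
where $G$ is a group, $\infty$ is bi-absorbing, $g+g=g$, and
$g+h=\infty$ for $g\ne h$.  By \cite[Theorem~5.4]{kz}, a finite simple
additively idempotent semiring with absorbing greatest element belongs
to the first family if it has an idempotent irreducible semimodule $M$
with the property
\begin{equation}\tag{$*$}
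  \text{there is } u\in M \text{ such that } u+x\ne\infty
  \text{ for all } x\in M^\circ .
\end{equation}
Conjecture~8.7 of \cite{kz} says that all the others arise from a
product construction combining the two families (see
Construction~\ref{constr}).  Kepka, Korbel\'a\v{r} and N\v{e}mec
\cite{kkn} later generalized the theorem of Je\v{z}ek and Kepka and
characterized a subclass of the simple additively idempotent semirings
with bi-absorbing element.  The conjecture is recalled as open in
\cite[Section~6]{kkl}.

We obtain the following results.
\begin{enumerate}
\item The missing semirings are dense semirings of endomorphisms of a
  semimodule over $V(G)$ (Theorem~\ref{main_finite}).  This completes
  the list of finite simple semirings
  (Theorem~\ref{main_classification}).  Finiteness can be replaced by
  the existence of a minimal left ideal (Theorem~\ref{main_general}).
\item The group, the semimodule and the representation are determined
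  by the semiring (Theorem~\ref{thm_iso}).
\item Conjecture~8.7 of \cite{kz} is false.  We determine all
  counterexamples; the smallest has $41$ elements
  (Theorem~\ref{thm_41}).
\item Conjecture~2.8 of \cite{kz}, on irreducible semimodules, is true
  (Theorem~\ref{thm_irreducible}), and so is the conjecture of
  \cite[Section~6]{kkl} (Corollary~\ref{cor_kkl}).
\end{enumerate}

Our model is the structure theorem for primitive rings with minimal
one-sided ideals \cite[Chapter~IV]{jacobson}, with $V(G)$ in the role
of the division ring.  Irreducible semimodules were brought to this
problem in \cite{zum} and developed in \cite{irs,kz}.  The summation
argument in Lemmas~\ref{lem_finite} and~\ref{lem_duality} comes from
the density proofs of \cite{zum,kz}.  For trivial $G$, the simplicity
statement in Theorem~\ref{main_finite} is that of \cite{jezek}.

Section~\ref{sec_semimodules} introduces the semimodules we need and
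studies minimal left ideals.  Sections~\ref{sec_embedding}
and~\ref{sec_subsemirings} prove the two directions of the
characterization, which is stated in Section~\ref{sec_main}.
Isomorphisms are treated in Section~\ref{sec_iso}, and neutral and
nilpotent elements in Section~\ref{sec_neutral}.  In
Section~\ref{sec_conjecture} we compare our result with the conjectured
one, and Section~\ref{sec_examples} contains further examples.


\section{Semimodules}\label{sec_semimodules}

Let $R$ be a semiring.  An \emph{$R$-semimodule} is a commutative
semigroup $M$ with a semiring homomorphism $R\to\End(M,+)$, written
$(r,x)\mapsto rx$.  It is \emph{faithful} if this homomorphism is
injective, \emph{quasitrivial} if it is constant, and
\emph{id-quasitrivial} if $rx=x$ for all $r$ and $x$.  Over a simple
semiring every non-quasitrivial semimodule is faithful.  A \emph{left
  ideal} is a subsemimodule of $R$ itself.

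\begin{defn}[\cite{kz}]
  A non-quasitrivial semimodule $M$ is \emph{sub-irreducible} if all
  its proper subsemimodules are id-quasitrivial, and
  \emph{quotient-irreducible} if its only congruences are $\id_M$ and
  $M\times M$.  It is \emph{irreducible} if it has both properties.
\end{defn}

\begin{lemma}\label{lem_unique}
  Let $R$ be simple and let $I$ be a quotient-irreducible left ideal.
  Then every sub-irreducible $R$-semimodule $P$ is isomorphic to $I$.
\end{lemma}

\begin{proof}
  Choose $r,s\in R$ and $i\in I$ with $ri\ne si$.  As $P$ is faithful,
  $rix\ne six$ for some $x\in P$.  The homomorphism $I\to P$,
  $j\mapsto jx$, is not constant and hence injective.  Its image is
  not quasitrivial and hence equals $P$.
\end{proof}

\subsection{Semilattices with a group action}

Let $G$ be a group.

\begin{defn}
  A \emph{$G$-semilattice} is a semilattice $M$ with greatest element
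  $\infty$ and $|M|>1$, together with a right action of $G$ by
  automorphisms such that
  \[
    x+xg=\infty\qquad\text{for all }x\in M,\ g\in G\setminus\{1\}.
  \]
\end{defn}

Putting $x\infty:=\infty$ makes $M$ a right $V(G)$-semimodule.  The
action of $G$ on $M^\circ$ is free.  More precisely, for $a\in M^\circ$,
$x\in M$ and $g,h\in G$ we have
\begin{equation}\label{eq_free}
  x\le ag\ \text{ and }\ x\le ah\quad\Rightarrow\quad g=h,
\end{equation}
because $x(g^{-1}+h^{-1})\le a\ne\infty$.

We write $\End_G(M)$ for the semiring of endomorphisms of the
$V(G)$-semimodule $M$.  These are the additive maps that commute with
$G$ and fix $\infty$.  We write $M^*$ for the set of
$V(G)$-homomorphisms $M\to V(G)$, which is a left $V(G)$-semimodule
under the pointwise operations.  Constant maps with value $\infty$ are
denoted by $\infty$.  A subsemimodule $N$ of $M^*$ is called
\emph{separating} if for all $x\ne y$ in $M$ there is $\psi\in N$ with
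$\psi(x)\ne\psi(y)$.

Multiplying by a suitable element of $G$, we see two facts that will
be used without comment.  Every $\psi\in M^*\setminus\{\infty\}$ takes
the value $1$.  If $N$ is separating, then for every $x\in M^\circ$
there is $\psi\in N$ with $\psi(x)=1$.

For $y\in M$ and $\psi\in M^*$ define $y\otimes\psi\in\End_G(M)$ by
$x\mapsto y\psi(x)$.  This expression is additive in $y$ and in $\psi$.
For $f\in\End_G(M)$ and $\chi\in M^*$ we have
\begin{equation}\label{eq_rules}
  f\circ(y\otimes\psi)=f(y)\otimes\psi,\quad
  (y\otimes\psi)\circ f=y\otimes(\psi\circ f),\quad
  \chi\circ(y\otimes\psi)=\chi(y)\psi .
\end{equation}

\begin{defn}
  Let $N\subseteq M^*$ be separating.  A subsemiring $R$ of
  $\End_G(M)$ is \emph{$N$-dense} if
  \begin{align}
    &\forall y\in M\ \forall\psi\in N:\ y\otimes\psi\in R,\label{D1}\\
    &\forall f\in R\ \exists y\in M\ \exists\psi\in N:\
      y\otimes\psi\le f,\label{D2}\\
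    &\forall f\in R\ \forall\psi\in N:\ \psi\circ f\in N.\label{D3}
  \end{align}
  It is \emph{dense} if it is $N$-dense for some separating $N$.
\end{defn}

By \eqref{eq_rules}, the finite sums of maps $y\otimes\psi$ with
$\psi\in N$ form an $N$-dense semiring, the smallest one.  The largest
one consists of all $f$ that satisfy the requirements in \eqref{D2}
and \eqref{D3}.

For finite $M$ there is no choice of $N$.  Given $a\in M^\circ$ and
$b\in M$, define
\[
  \varphi_a(x):=\begin{cases} g&\text{if }x\le ag\text{ with }g\in G,\\
    \infty&\text{if there is no such }g,\end{cases}
  \qquad e_{a,b}:=b\otimes\varphi_a .
\]
These maps are well defined by \eqref{eq_free}.

\begin{lemma}\label{lem_finite}
  Let $M$ be a finite $G$-semilattice.  Then
  $M^*=\{\varphi_a\mid a\in M^\circ\}\cup\{\infty\}$, and $M^*$ is the
  only separating subsemimodule of $M^*$.  Consequently a subsemiring
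  of $\End_G(M)$ is dense iff it contains all $e_{a,b}$ and each of its
  elements lies above some $e_{a,b}$.
\end{lemma}

\begin{proof}
  For $g\in G$ we have $\varphi_a(x+y)=g$ iff
  $\varphi_a(x)=\varphi_a(y)=g$.  Hence $\varphi_a$ is additive, and
  clearly $\varphi_a\in M^*$.  Any $\psi\in M^*$ is determined by
  $\psi^{-1}(1)$.  If $\psi\ne\infty$, this set is nonempty, closed
  under addition and downward closed.  It therefore equals
  $a_\downarrow$ for some $a\in M^\circ$, and $\psi=\varphi_a$.  If
  $x\not\le a$, then $\varphi_a(x)\ne1=\varphi_a(a)$, so $M^*$ is
  separating.

  Let $N$ be separating and $a\in M^\circ$.  For each $x\not\le a$
  choose $\psi_x\in N$ with $\psi_x(a)\ne\psi_x(a+x)$.  Then
  $\psi_x(a)\ne\infty$, and we may assume $\psi_x(a)=1$.  It follows
  that $\psi_x(x)\ne1$.  The sum of all $\psi_x$ takes the value $1$
  exactly on $a_\downarrow$, so it equals $\varphi_a$.  Thus $N=M^*$,
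  and condition \eqref{D3} holds automatically.
\end{proof}

\begin{lemma}\label{lem_count}
  Let $M$ be a finite $G$-semilattice and $a,b,c,d\in M^\circ$.  Then
  $e_{a,b}=e_{c,d}$ iff $(c,d)=(ag,bg)$ for some $g\in G$.  If
  $M^\circ$ consists of $n$ orbits, then every dense subsemiring of
  $\End_G(M)$ has at least $n^2|G|+1$ elements.
\end{lemma}

\begin{proof}
  Since $\varphi_{ag}=g^{-1}\varphi_a$, we have $e_{ag,bg}=e_{a,b}$.
  Conversely let $e_{a,b}=e_{c,d}$.  Evaluating at $c$ gives $d=bg$
  for some $g\in G$, and comparing the preimages of $d$ gives
  $(ag)_\downarrow=c_\downarrow$.  So there are $(n|G|)^2/|G|$ maps
  $e_{a,b}\ne\infty$.
\end{proof}

Here is the simplest source of $G$-semilattices.  For a semilattice $L$
with greatest element and $|L|>1$, let $L\boxtimes V(G)$ be the quotient
of $L\times V(G)$ in which all pairs with an entry $\infty$ are
identified, as in \cite[Definition~8.1]{kz}.  It is a $G$-semilattice
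under $(x,g)h:=(x,gh)$.  We call a $G$-semilattice \emph{split} if it
is isomorphic to one of this form.

\begin{lemma}\label{lem_split}
  A $G$-semilattice $M$ is split iff there is a map $d:M^\circ\to G$
  with $d(xg)=d(x)g$ for all $x\in M^\circ$, $g\in G$, and $d(x)=d(y)$
  whenever $x\le y$.  In this case $M\cong L\boxtimes V(G)$ with
  $L=d^{-1}(1)\cup\{\infty\}$.
\end{lemma}

\begin{proof}
  On $L\boxtimes V(G)$ the second projection is such a map.
  Conversely, given $d$, the set $L$ is a subsemilattice, and
  $(x,g)\mapsto xg$ is an equivariant bijection $L\boxtimes V(G)\to M$.
  It is additive because $d(x)\ne d(y)$ forces $x+y=\infty$.
\end{proof}

\subsection{Minimal left ideals}\label{sec_minimal}

In this subsection $R$ is a simple semiring with a bi-absorbing element
$\infty$ such that $RR\ne\{\infty\}$ and $R+R\ne\{\infty\}$.  We assume
neither finiteness nor additive idempotence.  Every left ideal contains
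$\infty$.  We call a left ideal \emph{minimal} if it is minimal among
those different from $\{\infty\}$, and we suppose that $R$ has a
minimal left ideal $M$.  For $m\in M$, the map $\rho_m:y\mapsto ym$ is
an endomorphism of the $R$-semimodule $M$.

\begin{lemma}\label{lem_transitive}
  We have $Rx=M$ for all $x\in M^\circ$.  The semimodule $M$ is
  faithful, and $MM\ne\{\infty\}$.
\end{lemma}

\begin{proof}
  Call $x,y\in R$ equivalent if $rx=ry$ for all $r\in R$.  This is a
  semiring congruence.  It is not $R\times R$, since $RR\ne\{\infty\}$,
  so it is the identity.  For $x\in M^\circ$ the left ideal
  $Rx\subseteq M$ therefore differs from $\{\infty\}$ and equals $M$.
  In particular $M$ is not quasitrivial, so it is faithful.  Hence no
  $y\in M^\circ$ acts on $M$ as $\infty$ does.
\end{proof}

\begin{proposition}\label{prop_simple_ideal}
  The $R$-semimodule $M$ is quotient-irreducible.
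\end{proposition}

\begin{proof}
  Let $\theta$ be the join of all congruences on $M$ that have
  $\{\infty\}$ as a class.  It is the transitive closure of their
  union, so $\{\infty\}$ is a class of $\theta$.

  We claim that every $\rho_m$ preserves $\theta$.  This is clear if
  $\rho_m$ is constant.  Otherwise the image of $\rho_m$ and the
  preimage of $\infty$ are left ideals, and by minimality they equal
  $M$ and $\{\infty\}$, respectively.  Thus $\rho_m$ is surjective and
  its kernel is contained in $\theta$.  The image of $\theta$ under
  $\rho_m$ is then a congruence on $M$ with $\{\infty\}$ as a class.  It
  is contained in $\theta$, which proves the claim.

  By Lemma~\ref{lem_transitive}, $M/\theta$ is not quasitrivial, so it
  is faithful.  If $y\mathrel\theta z$, then $ym\mathrel\theta zm$ for
  all $m\in M$.  So $y$ and $z$ act identically on $M/\theta$, and
  $y=z$.  Hence $\theta=\id_M$.  For any congruence other than $\id_M$,
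  the class of $\infty$ is therefore a left ideal different from
  $\{\infty\}$, and so it is all of $M$.
\end{proof}

The next result is our form of Schur's lemma.  Its proof adapts the
Archimedean congruences used in \cite{bashir,monico}.  We write
$R$-endomorphisms of $M$ on the right.

\begin{proposition}\label{prop_schur}
  Let $G:=\Aut_R(M)$.  Then $\End_R(M)=V(G)$ as a semiring, $M$ is a
  $G$-semilattice, and $R$ is additively idempotent.
\end{proposition}

\begin{proof}
  Let $D:=\End_R(M)$.  Every element of $D$ fixes $\infty$, since it
  commutes with left multiplication by $\infty$.  A nonconstant element
  of $D$ is injective by Proposition~\ref{prop_simple_ideal} and
  surjective by minimality.  So $D=G\cup\{\infty\}$.

  Let $g\in G$ and suppose that $k:=1+g$ lies in $G$.  We show that
  $k=1$.  Write $x\preceq y$ if $y=x$ or $y\in x+M$.  This preorder on
  $M$ is compatible with addition and with the actions of $R$ and $G$,
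  and $x\preceq xk$ for all $x$.  Define
  \[
    x\approx y\quad:\Leftrightarrow\quad
    x\preceq yk^n\ \text{ and }\ y\preceq xk^n\ \text{ for some }n\ge0 .
  \]
  This is an equivalence relation.  From $x\preceq yk^n$ we get
  $x+z\preceq(y+z)k^n$ and $rx\preceq(ry)k^n$, so it is a congruence on
  $M$.  If $\infty\preceq yk^n$, then $y=\infty$.  Hence $\approx$ is
  not $M\times M$, and it must be the identity.  Since $x\approx xk$ for
  all $x$, we obtain $k=1$.

  Thus $1+g\in\{1,\infty\}$ for all $g\in G$.  If $1+g=1$, then
  $1+g^{-1}=(g+1)g^{-1}=g^{-1}$, and so $g=1$.  It follows that
  $g+h=\infty$ for distinct $g,h\in G$.

  Assume that also $1+1=\infty$, so that $D+D=\{\infty\}$.  For
  $x,x'\in M$ and $s\in R$ we get
  $\rho_{s(x+x')}=\rho_{sx}+\rho_{sx'}=\infty$.  As $MM\ne\{\infty\}$,
  this gives $R(x+x')\ne M$, and hence $x+x'=\infty$ by
  Lemma~\ref{lem_transitive}.  Faithfulness now yields
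  $R+R=\{\infty\}$, a contradiction.

  Therefore $1+1=1$ and $D=V(G)$.  This means that $M$ is a
  $G$-semilattice.  Since $M$ is faithful and idempotent, $R$ is
  additively idempotent.
\end{proof}


\section{Embedding of $R$ into $\End_G(M)$}\label{sec_embedding}

We keep the assumptions of Subsection~\ref{sec_minimal} and put
$G:=\Aut_R(M)$.  For $s\in R$ define $\psi_s:M\to V(G)$ by
$\psi_s(x):=\rho_{sx}$, that is,
\begin{equation}\label{eq_psi}
  ysx=y\psi_s(x)\qquad\text{for all }x,y\in M .
\end{equation}

\begin{lemma}\label{lem_N}
  The set $N:=\{\psi_s\mid s\in R\}$ is a separating subsemimodule of
  $M^*$, and $\psi_s(rx)=\psi_{sr}(x)$ for all $r,s\in R$, $x\in M$.
\end{lemma}

\begin{proof}
  The last equation, the additivity of $\psi_s$, and
  $\psi_s+\psi_t=\psi_{s+t}$ are immediate from \eqref{eq_psi}.  For
  $\alpha\in V(G)$ we have $ys(x\alpha)=(ysx)\alpha$, because $\alpha$
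  is an $R$-endomorphism.  So $\psi_s\in M^*$.

  By Lemma~\ref{lem_transitive} we have $MRM=MM\ne\{\infty\}$, so
  $\psi_t\ne\infty$ for some $t\in R$.  Given $\alpha\in V(G)$, we can
  therefore choose $u\in M$ with $\psi_t(u)=\alpha$.  Then
  \[
    y(tus)x=(ytu)sx=(y\alpha)\psi_s(x)\qquad\text{for all }x,y\in M,
  \]
  and hence $\alpha\psi_s=\psi_{tus}\in N$.

  Finally, call $x,x'\in M$ equivalent if $\psi_s(x)=\psi_s(x')$ for all
  $s$.  This is a congruence on the $R$-semimodule $M$.  It is not
  $M\times M$, since $\psi_t$ is not constant.  By
  Proposition~\ref{prop_simple_ideal} it is the identity.
\end{proof}

\begin{proposition}\label{prop_embedding}
  The semiring $R$ is isomorphic to an $N$-dense subsemiring of
  $\End_G(M)$.
\end{proposition}

\begin{proof}
  The action of $R$ on $M$ is faithful and commutes with $V(G)$, so it
  embeds $R$ into $\End_G(M)$.  By \eqref{eq_psi}, the element $ys$ acts
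  as $y\otimes\psi_s$.  This gives \eqref{D1}, and Lemma~\ref{lem_N}
  gives \eqref{D3}.  Let
  \[
    U:=\{r\in R\mid r\ge ys\text{ for some }y\in M,\ s\in R\}.
  \]
  The sets $R+U$, $RU$ and $UR$ are contained in $U$, so
  $(U\times U)\cup\id_R$ is a congruence on $R$.  Since $U$ contains
  $\infty$ and $MM\ne\{\infty\}$, we have $|U|>1$.  Hence $U=R$, which is
  \eqref{D2}.
\end{proof}


\section{Subsemirings of $\End_G(M)$}\label{sec_subsemirings}

We now prove the converse.  Let $G$ be a group, $M$ a $G$-semilattice,
$N\subseteq M^*$ separating, and $R$ an $N$-dense subsemiring of
$\End_G(M)$.  Clearly $R$ is additively idempotent, and the constant map
$\infty$ is its bi-absorbing element.  If $\psi\in N$ and $\psi(u)=1$,
then $u\otimes\psi$ is a multiplicative idempotent different from
$\infty$.  In particular $RR\ne\{\infty\}$ and $R+R\ne\{\infty\}$.

\begin{proposition}\label{prop_dense_simple}
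  The semiring $R$ is simple.
\end{proposition}

\begin{proof}
  Let $\sim$ be a congruence with $f\sim f'$ for some $f\ne f'$.  There
  are $x\in M$ and $\chi\in N$ such that $\alpha:=\chi(f(x))$ and
  $\beta:=\chi(f'(x))$ are distinct.  After interchanging $f$ and $f'$
  if necessary and rescaling $\chi$, we have $\alpha=1$.  For $y\in M$
  and $\psi\in N$, the rules \eqref{eq_rules} give
  \[
    y\otimes\psi=(y\otimes\chi)\circ f\circ(x\otimes\psi)
    \sim(y\otimes\chi)\circ f'\circ(x\otimes\psi)=y\beta\otimes\psi .
  \]
  Adding $y\otimes\psi$ to both sides yields
  $y\otimes\psi\sim(y+y\beta)\otimes\psi=\infty$.  By \eqref{D2}, every
  $h\in R$ lies above some $y\otimes\psi$, and so
  $h=h+y\otimes\psi\sim\infty$.
\end{proof}

\begin{proposition}\label{prop_dense_module}
  The $R$-semimodule $M$ is irreducible and isomorphic to a minimal
  left ideal of $R$.  Its automorphisms are exactly the maps
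  $x\mapsto xg$ with $g\in G$.
\end{proposition}

\begin{proof}
  For $x\in M^\circ$ choose $\psi\in N$ with $\psi(x)=1$.  Then
  $(y\otimes\psi)(x)=y$ for all $y\in M$.  So $Rx=M$, and $\{\infty\}$ is
  the only proper subsemimodule.  The map $y\mapsto y\otimes\psi$ is an
  injective $R$-homomorphism $M\to R$, and its image is thus a minimal
  left ideal.  If $\gamma$ is an $R$-automorphism of $M$, then
  $\gamma(y)=(y\otimes\psi)(\gamma(x))=y\psi(\gamma(x))$ for all $y$.  So
  $\gamma$ is given by an element of $G$; conversely every element of
  $G$ commutes with $R$.

  The semimodule $M$ is faithful and so not quasitrivial.  Let $\sim$ be
  a congruence on $M$ with $x\sim x'$ for some $x\ne x'$.  As before we
  may assume that $\chi(x)=1$ and $\chi(x')=\beta\ne1$ for some
  $\chi\in N$.  Applying $y\otimes\chi$ gives $y\sim y\beta$.  Hence
  $y\sim y+y\beta=\infty$ for all $y\in M$.
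\end{proof}


\section{Main results}\label{sec_main}

Propositions~\ref{prop_embedding}, \ref{prop_dense_simple}
and~\ref{prop_dense_module} together give the following theorem.

\begin{theorem}\label{main_general}
  Let $R$ be a semiring with a bi-absorbing element $\infty$ such that
  $RR\ne\{\infty\}$ and $R+R\ne\{\infty\}$.  The following are
  equivalent:
  \begin{enumerate}
  \item $R$ is simple and has a minimal left ideal,
  \item $R$ is isomorphic to a dense subsemiring of $\End_G(M)$ for some
    group $G$ and some $G$-semilattice $M$.
  \end{enumerate}
  In this case $R$ is additively idempotent.
\end{theorem}

For finite semirings the statement takes a simpler form.

\begin{theorem}\label{main_finite}
  Let $G$ be a finite group and $M$ a finite $G$-semilattice.  Let $R$ be
  a subsemiring of $\End_G(M)$ that contains $e_{a,b}$ for all
  $a\in M^\circ$, $b\in M$, and in which every element lies above one of
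  these maps.  Then $R$ is a finite simple additively idempotent
  semiring with absorbing greatest element.  Conversely, every finite
  simple additively idempotent semiring with more than two elements and
  absorbing greatest element is isomorphic to such a semiring.
\end{theorem}

\begin{proof}
  The first part follows from Lemma~\ref{lem_finite} and
  Proposition~\ref{prop_dense_simple}.  Let $R$ be as in the second
  part.  Clearly $R+R\ne\{\infty\}$.  If $RR=\{\infty\}$, then for
  $x\ne\infty$ the partition of $R$ into $x_\downarrow$ and its complement
  would be a nontrivial congruence (cf.\ \cite[Lemma~2.15]{kz}).  Being
  finite, $R$ has a minimal left ideal $M$, and $G=\Aut_R(M)$ is finite.
  Now apply Proposition~\ref{prop_embedding} and
  Lemma~\ref{lem_finite}.
\end{proof}

For trivial $G$ we have $e_{a,b}=f_{a,b}$ and recover the semirings of
\cite{jezek}.  For nontrivial $G$ the semimodule $M$ never satisfies
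$(*)$, because $u+ug=\infty$ for $g\ne1$.  Combining
Theorem~\ref{main_finite} with Theorems~\ref{thm_monico}
and~\ref{thm_known}, we arrive at the full classification.

\begin{theorem}\label{main_classification}
  A finite semiring is simple iff it is isomorphic to one of the
  following:
  \begin{enumerate}
  \item a semiring with at most two elements,
  \item a full matrix ring over a finite field,
  \item a zero multiplication ring of prime order,
  \item a semiring with constant addition as in
    Theorem~\ref{thm_monico}, item~4,
  \item a semiring of type (A), (B) or (C) in Theorem~\ref{thm_known},
  \item a dense subsemiring of $\End_G(M)$, where $G$ is a finite group
    and $M$ is a finite $G$-semilattice.
  \end{enumerate}
\end{theorem}


\section{Isomorphic semirings and semimodules}\label{sec_iso}

\subsection{Isomorphic semirings}

\begin{theorem}\label{thm_iso}
  For $i=1,2$ let $M_i$ be a $G_i$-semilattice and $R_i$ a dense
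  subsemiring of $\End_{G_i}(M_i)$.  For every isomorphism
  $\Omega:R_1\to R_2$ there are a group isomorphism $\sigma:G_1\to G_2$
  and a semilattice isomorphism $\tau:M_1\to M_2$ such that
  \[
    \tau(xg)=\tau(x)\sigma(g)\qquad\text{and}\qquad
    \Omega(f)=\tau\circ f\circ\tau^{-1}
  \]
  for all $x\in M_1$, $g\in G_1$ and $f\in R_1$.
\end{theorem}

\begin{proof}
  Regard $M_2$ as an $R_1$-semimodule via $\Omega$.  By
  Proposition~\ref{prop_dense_module} and Lemma~\ref{lem_unique} there is
  an isomorphism $\tau:M_1\to M_2$ of $R_1$-semimodules.  This gives the
  second equation.  Conjugation by $\tau$ is an isomorphism between the
  automorphism groups of these semimodules, which are $G_1$ and $G_2$ by
  Proposition~\ref{prop_dense_module}.  This gives $\sigma$.
\end{proof}

\subsection{Irreducible semimodules}

In this subsection $R$ is any finite simple additively idempotent
semiring, and all semimodules are finite and idempotent.  Conjecture~2.8
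of \cite{kz} asserts that sub-irreducibility and
quotient-irreducibility are equivalent in this setting.  Uniqueness of
the semimodule with both properties was remarked in
\cite[Section~6]{kz} for the semirings characterized there.

\begin{lemma}\label{lem_sub}
  If $|RR|=1$, then $R$ has no sub-irreducible semimodule.  If $|RR|>1$,
  then $R$ has an irreducible semimodule, and every sub-irreducible
  semimodule is isomorphic to it.
\end{lemma}

\begin{proof}
  Let $RR=\{c\}$ and let $P$ be sub-irreducible.  For $x\in P$ the
  subsemimodule $Rx$ is quasitrivial, hence proper, hence
  id-quasitrivial.  So $rx=r(rx)=cx$ for all $r$, and $P$ is
  quasitrivial, a contradiction.

  Now let $|RR|>1$ and first assume $|R|>2$.  By Lemma~\ref{lem_unique} it
  suffices to find an irreducible semimodule that embeds into $R$.  If the
  greatest element of $R$ is absorbing, this is provided by
  Theorem~\ref{main_finite} and Proposition~\ref{prop_dense_module}.
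  Otherwise we may assume that $R\subseteq\End(L,+)$ is as in
  Theorem~\ref{thm_known}, and we show that the faithful semimodule $L$
  has the required properties.  Let $\sim$ be a congruence on $L$ with
  $x\sim y$ and $y\not\le x$.

  Type (A).  We have $Ra=L$ for all $a\ne0$, and $0$ is fixed, so $L$ is
  sub-irreducible.  Applying $z_{x,b}$ gives $0\sim b$ for all $b$.  The
  map $b\mapsto z_{0,b}$ embeds $L$ into $R$.

  Type (B).  Proper subsemimodules lie in $\{0,\infty\}$, so $L$ is
  sub-irreducible.  Applying $f_{x,0}$ gives $0\sim\infty$, and hence
  $b\sim\infty$ for all $b$.  Fix an atom $a$ of $L$; then $a\ne\infty$.
  For $b\in L$ choose $f\in R$ with $f(a)=b$ and put $h_b:=f+f_{a,0}$.
  This map sends $0$ to $0$, $a$ to $b$, and everything else to $\infty$.
  So $b\mapsto h_b$ embeds $L$ into $R$.

  Type (C).  As $R$ contains the constant maps, $L$ has no proper
  subsemimodule, and $b\mapsto k_b$ embeds $L$ into $R$.  For each
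  $b\ne\infty$ some $f\in R$ has $f(x)=b<f(y)$.  So every $b\ne\infty$ is
  congruent to a larger element, and therefore to $\infty$.

  Finally let $R=\{p,q\}$ with $p<q$.  If the semimodule $R$ is not
  quasitrivial, then it is irreducible and Lemma~\ref{lem_unique}
  applies.  Otherwise $r\mapsto sr$ is an idempotent surjection
  independent of $s$, so $sr=r$ for all $r,s\in R$.  Let $C$ be the chain
  $u<y<v$, where $u$ and $v$ are fixed by $R$, $py=u$ and $qy=v$.  This is
  a semimodule whose proper subsemimodules lie in $\{u,v\}$.  Every
  congruence other than the identity identifies $u$ with $v$, and then
  also $y$ with $v$.  So $C$ is irreducible.

  Let $P$ be sub-irreducible and choose $x\in P$ with $px\ne qx$.  The
  elements $u:=px<v:=qx$ are fixed by $R$, and $y:=x+u$ satisfies $py=u$
  and $qy=v$.  The subsemimodule $\{v,y+v\}$ does not contain $u$, so it
  is id-quasitrivial, and $y+v=p(y+v)=v$.  Thus $\{u,y,v\}$ is a copy of
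  $C$ in $P$, and it must equal $P$.
\end{proof}

We pass to quotients by duality.  Let $R^{\op}$ be the semiring with
reversed multiplication.  For an $R$-semimodule $Q$, let $Q'$ be the set
of additive maps from $Q$ to the chain $0<1$.  It is an
$R^{\op}$-semimodule under $(\chi r)(x):=\chi(rx)$.  Its elements are
the constant map $1$ and, for $a\in Q$, the map $\chi_a$ that vanishes
exactly on $a_\downarrow$.  Thus $|Q'|=|Q|+1$, and $Q'$ separates the
points of $Q$.  Evaluation embeds $Q$ into $Q''$.  By counting, its
image is the set of all nonconstant elements of $Q''$.  Hence $Q'$
determines $Q$ up to isomorphism.

\begin{lemma}\label{lem_duality}
  If $Q$ is quotient-irreducible, then $Q'$ has a sub-irreducible
  subsemimodule $T$ whose isomorphism type determines that of $Q$.
\end{lemma}

\begin{proof}
  The constant maps $0$ and $1$ are the least and the greatest element of
  $Q'$, and both are fixed by $R$.  Let $U$ be a subsemimodule of $Q'$ not
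  contained in $\{0,1\}$.  The intersection of the kernels of its
  elements is a congruence on $Q$ different from $Q\times Q$, so $U$
  separates points.  For $a\in Q^\circ$ and $x\not\le a$, separating $a$
  from $a+x$ gives $\chi\in U$ with $\chi(a)=0$ and $\chi(x)=1$.  Summing
  over $x$ yields $\chi_a\in U$.  Thus $U\supseteq Q'\setminus\{0,1\}$.

  Let $T$ be generated by $Q'\setminus\{0,1\}$.  Every proper
  subsemimodule of $T$ lies in $\{0,1\}$ and is id-quasitrivial.  If $T$
  were quasitrivial, so would be $Q'=T\cup\{0,1\}$ and $Q$.  Hence $T$ is
  sub-irreducible.

  A fixed element of $T$ forms a proper subsemimodule, so it is $0$ or
  $1$.  Therefore $0\in T$ iff $T$ has a fixed least element, and $1\in T$
  iff $T$ has a fixed greatest element.  So $Q'$ arises from $T$ by
  adjoining a fixed least and a fixed greatest element whenever $T$ lacks
  one.  Thus $T$ determines $Q'$, and hence $Q$.
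\end{proof}

\begin{theorem}\label{thm_irreducible}
  Let $R$ be a finite simple additively idempotent semiring.  A finite
  idempotent $R$-semimodule is sub-irreducible iff it is
  quotient-irreducible.  Up to isomorphism there is exactly one such
  semimodule if $|RR|>1$, and there is none if $|RR|=1$.
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem_sub} to $R^{\op}$ and use
  Lemma~\ref{lem_duality}.  This shows that $R$ has no
  quotient-irreducible semimodule if $|RR|=1$, and at most one otherwise.
  The theorem now follows from Lemma~\ref{lem_sub} applied to $R$.
\end{proof}


\section{Neutral and nilpotent elements}\label{sec_neutral}

\subsection{Neutral elements}

Additively neutral elements are dealt with in \cite[Theorem~7.4]{kz}, so
we consider only multiplicatively neutral ones.

\begin{proposition}\label{prop_unit}
  Let $M$ be a finite $G$-semilattice.  Some dense subsemiring of
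  $\End_G(M)$ has a multiplicatively neutral element iff
  $M\cong L\boxtimes V(G)$, where $L^\circ$ has a least and a greatest
  element.  The neutral element is then $\id_M$.
\end{proposition}

\begin{proof}
  Let $\varepsilon$ be neutral in a dense subsemiring.  Evaluating
  $\varepsilon\circ e_{a,y}=e_{a,y}$ at $a$ gives $\varepsilon(y)=y$, so
  $\varepsilon=\id_M$.  By density, $e_{a,b}\le\id_M$ for some $a,b$.
  Then $\varphi_a(x)\ne\infty$ for all $x\in M^\circ$, and
  Lemma~\ref{lem_split} applies with $d=\varphi_a|_{M^\circ}$.  Here
  $L^\circ=a_\downarrow$, and $b=e_{a,b}(x)\le x$ for all $x\in L^\circ$.

  Conversely, let $a$ be the greatest and $b$ the least element of
  $L^\circ$.  Then $e_{(a,1),(b,1)}\le\id_M$, so $\id_M$ belongs to the
  largest dense subsemiring.
\end{proof}

\subsection{Nilpotent elements}

\begin{proposition}\label{prop_nilpotent}
  Let $R$ be a dense subsemiring of $\End_G(M)$ such that
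  $f\circ f\ne\infty$ for all $f\ne\infty$.  Then $R\cong V(G)$.
\end{proposition}

\begin{proof}
  Let $R$ be $N$-dense.  For $y\in M^\circ$ and $\psi\in N^\circ$ we have
  $\psi(y)\ne\infty$, since otherwise $y\otimes\psi\ne\infty$ would have
  square $\infty$.  Fix $\chi\in N^\circ$ and let $\chi(y)=\chi(z)\in G$.
  Then $y+z\ne\infty$, so $\psi(y)+\psi(z)\ne\infty$ and thus
  $\psi(y)=\psi(z)$ for all $\psi\in N^\circ$.  Hence $y=z$, and
  $\chi:M\to V(G)$ is an isomorphism.  The endomorphisms of the right
  semimodule $V(G)$ are the left multiplications.  They correspond to the
  maps $y\otimes\chi$, all of which lie in $R$.
\end{proof}

The following corollary is the conjecture of \cite[Section~6]{kkl}.

\begin{corollary}\label{cor_kkl}
  Let $R$ be a finite simple semiring with $|R|>2$ and an absorbing
  element $w$ such that $x^2\ne w$ for all $x\ne w$.  Then $R$ is a field
  or $R\cong V(G)$ for a finite group $G$.
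\end{corollary}

\begin{proof}
  By \cite[Theorem~5.1]{kkl}, such a semiring is either a field, or it is
  additively idempotent with $w$ bi-absorbing.  In the second case apply
  Theorem~\ref{main_finite} and Proposition~\ref{prop_nilpotent}.
\end{proof}


\section{The conjectured construction}\label{sec_conjecture}

We restate \cite[Construction~8.3]{kz} in the case used in the
conjecture.  There the group acts regularly, so the second factor can
be identified with $V(G)$.

\begin{construction}\label{constr}
  Let $L$ be a finite semilattice with $|L|>1$ and $G$ a finite group.
  For an $\infty$-preserving endomorphism $f$ of $L$ and $g\in V(G)$, let
  $f\boxtimes g$ be the map $(x,h)\mapsto(f(x),gh)$ on $L\boxtimes V(G)$.
  Take any semiring of maps of this form that contains all
  $f_{a,b}\boxtimes g$ with $a\in L^\circ$, $b\in L$, $g\in V(G)$, and in
  which every element lies above one of these.
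\end{construction}

Conjecture~8.7 of \cite{kz} concerns finite simple additively idempotent
semirings with absorbing greatest element that have a finite idempotent
irreducible semimodule without property $(*)$.  It asserts that each of
them arises from Construction~\ref{constr}, with $G$ nontrivial or $L$
without property $(*)$.

\begin{proposition}\label{prop_counterexamples}
  Construction~\ref{constr} yields exactly the dense subsemirings of
  $\End_G(L\boxtimes V(G))$.  The counterexamples to the conjecture are,
  up to isomorphism, exactly the dense subsemirings of $\End_G(M)$ with
  $M$ finite and not split.
\end{proposition}

\begin{proof}
  The maps $f\boxtimes g$ lie in $\End_G(L\boxtimes V(G))$, and
  $f_{a,b}\boxtimes g=e_{(a,1),(b,g)}$.  By Lemma~\ref{lem_count}, these
  are all the maps $e_{c,d}$.  So the semirings of the construction are
  dense.  Conversely, let $\phi\in\End_G(L\boxtimes V(G))$ lie above
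  $f_{a,b}\boxtimes g$, where we may assume $g\in G$.  Then
  $\phi(x,1)=(f(x),g)$ for a unique map $f:L\to L$.  This map is additive
  and fixes $\infty$, and equivariance gives $\phi=f\boxtimes g$.  This
  proves the first statement.

  Let $R$ satisfy the hypothesis of the conjecture.  By
  Theorem~\ref{thm_irreducible} we have $|RR|>1$.  So $R$ is isomorphic to
  a dense subsemiring of $\End_G(M)$ for a minimal left ideal $M$.  This
  $M$ is the unique irreducible semimodule, and thus it lacks property
  $(*)$.  If $M\cong L\boxtimes V(G)$, then $G$ is nontrivial or
  $L\cong M$, so the conclusion of the conjecture holds.

  Now let $R$ be dense in $\End_G(M)$ with $M$ finite and not split.  Then
  $G$ is nontrivial, so the irreducible semimodule $M$ lacks property
  $(*)$, and $R$ satisfies the hypothesis.  By Theorem~\ref{thm_iso}, $R$
  is not isomorphic to a dense semiring on a split semilattice, for any
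  group.
\end{proof}

Non-split $G$-semilattices exist for every nontrivial $G$.  Let $W(G)$
consist of $\infty$ and the distinct symbols
\[
  ug,\quad vh,\quad ug+vh\qquad(g,h\in G),
\]
where $ug<ug+vh$ and $vh<ug+vh$ are the only strict inequalities in
$W(G)^\circ$.  With the evident right action, $W(G)$ is a
$G$-semilattice.  A map $d$ as in Lemma~\ref{lem_split} would satisfy
\[
  d(u)=d(u+v)=d(v)=d(ug+v)=d(ug)=d(u)g
\]
for all $g\in G$.  So $W(G)$ is not split unless $G$ is trivial.

\begin{lemma}\label{lem_four}
  Let $M$ be a finite non-split $G$-semilattice, and let $n$ be the number
  of orbits in $M^\circ$.  Then $n\ge4$.  If $n=4$ and $|G|=2$, then
  $M\cong W(G)$.
\end{lemma}

\begin{proof}
  Let $\Gamma$ be the simple graph whose vertices are the orbits of
  minimal and of maximal elements of $M^\circ$.  Two orbits are adjacent
  if they contain a minimal element $u$ and a maximal element $w$,
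  respectively, with $u<w$.  This graph is bipartite.

  Suppose that we can choose one representative for each vertex so that
  adjacent vertices have comparable representatives.  Put $d(xg):=g$ for
  each representative $x$.  By \eqref{eq_free} we have $d(u)=d(w)$
  whenever $u$ is minimal, $w$ is maximal and $u\le w$.  For arbitrary
  $x\in M^\circ$ choose such $u,w$ with $u\le x\le w$, and put
  $d(x):=d(u)=d(w)$.  This value depends neither on $u$ nor on $w$.  The
  resulting map satisfies the conditions of Lemma~\ref{lem_split}, a
  contradiction.

  Such representatives can always be chosen along the edges of a forest.
  So $\Gamma$ contains a cycle, and $n\ge4$.

  Let $n=4$ and $G=\{1,g\}$.  Then $\Gamma$ is a $4$-cycle, and every
  element of $M^\circ$ is minimal or maximal.  Choosing representatives
  along three edges, we get minimal elements $u,v$ and maximal elements
  $w,w'$ with $u<w$, $v<w$ and $u<w'$.  By the above, $v\not<w'$, and hence
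  $vg<w'$.  By \eqref{eq_free}, these four inequalities and their
  translates are all the strict inequalities in $M^\circ$.  Thus
  $M\cong W(G)$, with $w=u+v$ and $w'=u+vg$.
\end{proof}

\begin{lemma}\label{lem_41}
  If $|G|=2$, then the smallest dense subsemiring of $\End_G(W(G))$ has
  $41$ elements.
\end{lemma}

\begin{proof}
  Let $G=\{1,g\}$.  The set $W(G)^\circ$ has four minimal and four maximal
  elements.  An endomorphism $f$ is determined by the pair $(f(u),f(v))$,
  and these pairs are added componentwise.  For $a=u$, $v$, $u+v$, $u+vg$,
  the map $e_{a,b}$ corresponds to
  \[
    (b,\infty),\quad(\infty,b),\quad(b,b),\quad(b,bg),
  \]
  respectively.  By Lemma~\ref{lem_count} there are no other maps
  $e_{a,b}$.  We claim that their sums are the following pairs:
  \begin{enumerate}
  \item the $17$ pairs with an entry $\infty$,
  \item the $8$ pairs $(b,b)$ and $(b,bg)$ with $b$ minimal,
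  \item the $16$ pairs of two maximal elements of $W(G)^\circ$.
  \end{enumerate}
  Every $e_{a,b}$ occurs in this list.  The pairs of the first two kinds
  are maps $e_{a,b}$.  Those of the third kind are sums of two pairs of
  the second kind, since
  \[
    (u\alpha+v\beta,\ u\gamma+v\delta)=(u\alpha,u\gamma)+(v\beta,v\delta)
    \qquad(\alpha,\beta,\gamma,\delta\in G).
  \]
  It remains to show that the list is closed under addition.  Consider a
  sum of two listed pairs that has no entry $\infty$ and differs from both
  summands.  Both summands must be of the second kind, one with entries in
  $uG$ and the other with entries in $vG$.  The sum is then of the third
  kind.
\end{proof}

\begin{theorem}\label{thm_41}
  Conjecture~8.7 of \cite{kz} holds for all semirings with at most $40$
  elements.  Up to isomorphism it fails for exactly one semiring with $41$
  elements.  Moreover, every nontrivial finite group occurs as the
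  automorphism group of the irreducible semimodule of a counterexample.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop_counterexamples}, the counterexamples are the
  dense subsemirings $R$ of $\End_G(M)$ with $M$ finite and not split.
  Taking $M=W(G)$ and using Proposition~\ref{prop_dense_module} gives the
  last statement.

  For any counterexample we have $|G|\ge2$, $n\ge4$ and $|R|\ge n^2|G|+1$,
  by Lemmas~\ref{lem_four} and~\ref{lem_count}.  Hence $|R|\ge49$ unless
  $n=4$ and $|G|=2$.  In that case $M\cong W(G)$, and $R$ contains the
  semiring of Lemma~\ref{lem_41}.  The latter is itself a counterexample
  and has $41$ elements.
\end{proof}

This explains why the computation in \cite{kz}, which covered the orders
up to $10$, found no counterexample.


\section{Examples}\label{sec_examples}

\subsection{Simplicial complexes}

Let a finite group $G$ act on a nonempty finite simplicial complex
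$\Delta$.  Assume that for $g\ne1$ no vertex is equal or adjacent to its
image under $g$.  Let $M$ consist of the nonempty faces of $\Delta$ and an
element $\infty$.  The sum of two faces is their union if this is a face,
and $\infty$ otherwise.  Then $M$ is a $G$-semilattice.

If $\Delta$ is connected, a map $d$ as in Lemma~\ref{lem_split} would be
constant.  So for nontrivial $G$ every dense subsemiring of $\End_G(M)$ is
a simple semiring outside Construction~\ref{constr}.  The semilattice
$W(G)$ comes from the complete bipartite graph on two copies of $G$.  In
particular, the semiring with $41$ elements comes from the boundary of a
square with its antipodal map.

\subsection{A simple semiring without minimal left ideals}

Let $P$ be the semigroup of the real maps $t\mapsto at+b$ with $a,b>0$,
and define $V(P)$ in the same way as $V(G)$.  By \cite[Example~5.2]{kkl},
$V(P)$ is a simple additively idempotent semiring with bi-absorbing
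element.  Its only multiplicative idempotent is $\infty$, whereas every
dense semiring has another one.  Thus $V(P)$ has no minimal left ideal,
and this hypothesis cannot be omitted from Theorem~\ref{main_general}.


\end{document}
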